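\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\A{{\cal A}}
\def\Er{{\cal E}}
\def\Det{{\rm Det}}
\def\TV{{\rm TV}}
\def\Cp{{\rm Cap}}
\def\Re{{\rm Re}\,}
\def\pf{\noindent{\sl Proof: }}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\title{The Sharp Range of the Thermodynamic Limit\\
for the Random Point Field of a Condensed Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical ideal Bose gas on a flat torus of dimension $d\geqslant3$ is compared,
above the critical density, with the random point field of Tamura and Ito.
For the cube of side $L$, the total variation distance on a window of size $r$ is
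of exact order $(r/L)^{d-2}$. For $1\ll r\ll L$ it is asymptotic to an explicit
multiple of the capacity of the window.
For arbitrary tori and windows, a necessary and sufficient condition for the distance
to vanish is given, and all possible limit fields are determined, the critical
density included. The results also hold for reduced density matrices in trace distance.
\end{abstract}

\section{Introduction}

Tamura and Ito \cite{TI1,TI2} derived the position distribution of the infinite ideal
Bose gas from the canonical ensemble. The main theorem of \cite{TI2} treats $N$
bosons in a periodic cube of side $L$, where $N/L^d$ tends to a density $\rho$ above
the critical density $\rho_c$. It states that their positions converge weakly to a
random point field $\mu_\rho$, the convolution of a boson process with a field
carrying the condensate. The aim of this paper is to find how fast this convergence
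is, on how large a region it holds, and for which shapes of the torus it is true.

The field $\mu_\rho$ has since been identified as a Cox process \cite{E} and described
by loops and interlacements \cite{AFY,V}. Convergence of the canonical states on the
Weyl algebra goes back to \cite{C}. For a weakly interacting grand canonical gas in
$d=3$, Deuchert, Napi\'orkowski and Ruba \cite{DNR} approximate the point field in total
variation by a finite volume Cox process, with error $O(N^{-1/48})$, and prove weak
convergence to $\mu_\rho$ on the microscopic scale. Anisotropic boxes are known to
change the type of condensation \cite{BLP}. Canonical occupation numbers in such boxes
are studied in \cite{PZ}, and point fields in slabs and beams in \cite{TZ2}. For the
effect of low lying levels on long cycles, see \cite{S}. To our knowledge, neither the
rate of convergence to $\mu_\rho$ nor the admissible size of the window has been
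determined before.

We prove an expansion of the canonical state around $\mu_\rho$ which is uniform in
the torus, the window and the bounded observable. For cubes it gives a total variation
distance of exact order $(r/L)^{d-2}$ on the ball of radius $r$, with the exact constant
when $1\ll r\ll L$. In particular, the distance vanishes if and only if $r=o(L)$.
For a general torus the relevant quantity is the finite size shift $\sigma$ of the
critical density. The conclusion of \cite{TI2} holds if and only if $\sigma\to0$, and
we identify the limit fields when it fails. The proofs use an exact representation by a
conditioned Gaussian field, and Gaussian integration by parts, in place of the saddle
point analysis of \cite{TI2}.

In \S2 we set up the representation for a general one-particle operator. The main
theorems are stated and proved in \S3. Estimates of lattice sums are collected in the
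appendix.

\section{Abstract formulation of the canonical field}

Let $R$ be a second countable locally compact Hausdorff space with a Radon measure.
We consider an operator $G$ on $L^2(R)$ subject to the following condition.

\medskip
\noindent{\bf Condition G}\quad{\sl $G$ is non-negative and of trace class, with
eigenvalues $1=g_0>g_1\geqslant g_2\geqslant\cdots$ and orthonormal eigenfunctions
$\varphi_0,\varphi_1,\dots$}
\medskip

The canonical state $\omega_N$ has density matrix proportional to $G^{\otimes N}$ on
the symmetric tensor product. Its position density is proportional to the permanent
of $\{G(x_i,x_j)\}_{i,j=1}^N$.

For measurable $B\subset R$, let $\|\cdot\|_B$ be the norm of $L^2(B)$. Let $\A(B)$ be
the set of operators $F=\bigoplus_nF_n$ on the boson Fock space over $L^2(B)$ which
preserve the particle number and satisfy $0\leqslant F\leqslant1$. They act on the Fock
space over $L^2(R)$ as $F\otimes1$. Let $\A_0(B)\subset\A(B)$ consist of the
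multiplication operators, that is, the measurable $[0,1]$-valued functions of the
point configuration $\xi$ in $B$. For $F\in\A(B)$ and $\phi\in L^2(B)$ put
\[
 \Phi(\phi)=\Phi_F(\phi)
 =e^{-\|\phi\|_B^2}\sum_{n\geqslant0}\frac{(\phi^{\otimes n},F_n\phi^{\otimes n})}{n!}.
\]
Functions on $R$ are restricted to $B$ when inserted in $\Phi$. We have
$0\leqslant\Phi\leqslant1$ and $\Phi(e^{i\theta}\phi)=\Phi(\phi)$. For $F\in\A_0(B)$,
$\Phi(\phi)$ is the mean of $F$ under the Poisson field of intensity $|\phi|^2$.

Complex Gaussian variables are always centered and invariant under phase rotation.
Let $\alpha_j$ $(j\geqslant1)$ be independent complex Gaussians with
$\E|\alpha_j|^2=g_j/(1-g_j)$. Let $S$ be independent of them, with density
$x^Ne^{-x}/N!$ on $(0,\infty)$. Put
\[
 \psi=\sum_{j\geqslant1}\alpha_j\varphi_j,\qquad T=\|\psi\|_R^2,\qquad
 \hat\P=\P(\,\cdot\mid T<S),
\]
and on $\{T<S\}$ define $\hat\phi=\sqrt{N/S}\,(\sqrt{S-T}\,\varphi_0+\psi)$.

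\begin{thm}\label{rep}
{\rm(i)} $\omega_N$ is the mixture under $\hat\P$ of the vector states
$(\hat\phi/\sqrt N)^{\otimes N}$. In particular, given $\hat\phi$, the $N$ positions
are independent with density $|\hat\phi|^2/N$.

{\rm(ii)} For $F\in\A(B)$,
$\;|\omega_N(F)-\hat\E\,\Phi_F(\hat\phi)|\leqslant\hat\E\|\hat\phi\|_B^2/N$.
\end{thm}

\noindent{\sl Remark:} Part (i) is a form of the Glauber--Sudarshan representation,
which was applied to the canonical ensemble in \cite{HS}. A similar separation of the
condensate from a Gaussian field is used for spherical models in \cite{Lu}.
\medskip

We first record the properties of $\Phi$ needed in \S3. Regard $L^2(B)$ as a real
Hilbert space, and write $\Phi^{(j)}(\phi)[h_1,\dots,h_j]$ for the derivatives.

\begin{lem}\label{smooth}
$\Phi$ is smooth, and $\|\Phi^{(j)}(\phi)\|\leqslant C_j$ with $C_j$ depending only on $j$.
\end{lem}
\pf $\Phi(\phi)$ is the expectation of $F$ in the coherent vector $W(\phi)\Omega$, where
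$W$ is the unitary Weyl operator and $\Omega$ the vacuum. Since $W(\phi+h)=W(\phi)W(h)$
up to a phase,
\[
 \Phi(\phi+h)=e^{-\|h\|_B^2}\sum_{m,n}
 \frac{(h^{\otimes m},W(\phi)^*FW(\phi)h^{\otimes n})}{\sqrt{m!\,n!}}.
\]
This power series in $h$ is majorized by a fixed entire function of $\|h\|_B$. \qed

We use the following standard facts \cite{J}, where $\|\cdot\|_2$ is the $L^2$ norm.
For a real variable $X$ in a centered Gaussian family, let $\partial_X$ be the derivative
along the shift $Y\mapsto Y+t\,\E[XY]$ of all variables of the family. Then
$\E[\partial_XU]=\E[XU]$. On polynomials $U$ of bounded degree and their $L^2$ limits,
all $L^p$ norms $(1\leqslant p<\infty)$ are equivalent, and
$\|\partial_XU\|_2\leqslant C\|X\|_2\|U\|_2$.

\begin{prop}\label{ibp}
Let a random element $\zeta$ of $L^2(B)$ and real variables $X_1,\dots,X_j$ be centered
and jointly Gaussian. Put $w_i=\E[X_i\zeta]$. Then for $c,h_1,\dots,h_j\in L^2(B)$,
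\begin{gather}
 \E\,\Phi^{(j)}(c+\zeta)[w_1,\dots,w_j]
   =\E\big[\Phi(c+\zeta):\!X_1\cdots X_j\!:\big],\label{wick}\\
 \big|\E\,\Phi^{(j)}(c+\zeta)[h_1,\dots,h_j]\big|
   \leqslant C_j'\prod_{i}\big(\|X_i\|_2+\|h_i-w_i\|_B\big),\label{mixed}
\end{gather}
where the colons denote the Wick product and $C_j'$ depends only on $j$.
\end{prop}
\pf Repeated integration by parts gives (\ref{wick}), also with $\Phi$ replaced by one
of its derivatives in fixed directions. For (\ref{mixed}), write $h_i=w_i+(h_i-w_i)$
and expand. Remove the directions $w_i$ by (\ref{wick}), and estimate the others by
Lemma \ref{smooth}. A Wick product of $m$ of the $X_i$ has $L^2$ norm at most
$\sqrt{m!}\prod\|X_i\|_2$. \qed

\noindent({\sl Proof of Theorem \ref{rep}})

(i) Let $\phi=\sum_{j\geqslant0}\alpha_j\varphi_j$ be complex Gaussian with covariance
$G$, and call its law $\P'$. By Wick's formula,
$\E'|\phi^{\otimes N}\rangle\langle\phi^{\otimes N}|=N!\,G^{\otimes N}$ on the symmetric
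subspace. So $\omega_N$ is the mixture of the states $(\phi/\|\phi\|_R)^{\otimes N}$ under
the law proportional to $\|\phi\|_R^{2N}d\P'$. Since $1/g_j=1+(1-g_j)/g_j$, this law is
proportional to
\[
 S^Ne^{-S}\,d^2\alpha_0\,\P(d\psi),\qquad S=|\alpha_0|^2+T.
\]
A rotation of the overall phase makes $\alpha_0$ positive, and preserves both the vector
state and $\P(d\psi)$. Finally $d|\alpha_0|^2=dS$ on $S>T$.

(ii) Let $p=\|\hat\phi\|_B^2/N$, let $e$ be the normalized restriction of $\hat\phi$ to
$B$, and let $c_n=(e^{\otimes n},F_ne^{\otimes n})\in[0,1]$. The expectation of $F$ in
$(\hat\phi/\sqrt N)^{\otimes N}$ is the mean of $c_n$ under the binomial law with
parameters $N,p$. The value $\Phi(\hat\phi)$ is its mean under the Poisson law with
parameter $Np$. These two laws are at total variation distance at most $p$ \cite{BH}. \qed

\section{The Thermodynamic Limit}

Fix $d\geqslant3$ and $\beta>0$. Let $\Gamma\subset\R^d$ be a lattice of rank $d$, let $V$
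be the volume of the torus $\Lambda=\R^d/\Gamma$, and let $\ell\geqslant2$ be the length of
a shortest non-zero vector of $\Gamma$. Then $V\geqslant c\ell^d$. The cube of \cite{TI2}
is the case $\Gamma=L\Z^d$. For $r\leqslant\ell/2$ we regard $B_r=\{|x|<r\}$ as a subset of
both $\R^d$ and $\Lambda$.

We write $G=e^{\beta\triangle}$ on either space, and $e_p(x)=e^{ip\cdot x}$. On $\Lambda$,
$G$ satisfies Condition G with eigenfunctions $V^{-1/2}e_k$, where $k$ runs over
$\Gamma^*=\{k:\,k\cdot\Gamma\subset2\pi\Z\}$. Denote the canonical state by $\E_{\Gamma,N}$
and its point field by $\mu_{\Gamma,N}$. With $\kappa(p)=(e^{\beta|p|^2}-1)^{-1}$, put
\begin{gather*}
 K(x)=\int_{\R^d}\frac{dp}{(2\pi)^d}\,\kappa(p)e_p(x),\qquad
 K_\Gamma(x)=\frac1V\sum_{k\in\Gamma^*\setminus\{0\}}\kappa(k)e_k(x),\\
 \rho_c=K(0),\qquad \sigma=K_\Gamma(0)-\rho_c,\qquad \varepsilon=|\sigma|+\ell^{2-d}.
\end{gather*}
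As a sum of heat kernels, $K$ satisfies $0\leqslant K(x)\leqslant C(1+|x|)^{2-d}$. The field
$\psi=V^{-1/2}\sum_{k\ne0}\alpha_ke_k$ of \S2 has covariance $K_\Gamma(x-y)$. Let
$\psi_\infty$ be an independent complex Gaussian field on $\R^d$ with covariance $K(x-y)$.
For $\rho\geqslant\rho_c$, bounded $B$ and $F\in\A(B)$, put
\[
 \E_\rho[F]=\E\,\Phi_F(\sqrt{\rho-\rho_c}+\psi_\infty).
\]
The corresponding point field is the field $\mu_\rho$ of \cite{TI2}, as is known from
\cite{E}. Indeed, let $f\geqslant0$ be continuous with compact support, and put
\[
 K_f=\sqrt{1-e^{-f}}\,K\sqrt{1-e^{-f}},\qquad
 c_f=\big(\sqrt{1-e^{-f}},[1+K_f]^{-1}\sqrt{1-e^{-f}}\big).
\]
A complex Gaussian $\alpha$ of variance $t$ satisfies
$\E e^{-|b+\alpha|^2}=(1+t)^{-1}e^{-|b|^2/(1+t)}$. Diagonalizing $K_f$, we therefore get
\begin{equation}
 \E_\rho\big[e^{-\langle f,\xi\rangle}\big]=\frac{e^{-(\rho-\rho_c)c_f}}{\Det[1+K_f]}.
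\label{TI}
\end{equation}

The total variation distance between the two fields in $B$, at equal densities, is
\[
 \TV(B)=\sup_{F\in\A_0(B)}\big|\E_{\Gamma,N}[F]-\E_{N/V}[F]\big|.
\]
Let $D$ be a fixed open convex set with $0\in D\subset B_1$, and let
\[
 \Cp(D)=\inf\{\|\nabla\chi\|_2^2:\ \chi\in C_c^\infty(\R^d),\ \chi=1\mbox{ on }D\}.
\]
We also need the Madelung type constant
\[
 M_d=\int_0^\infty\Big(\sum_{n\in\Z^d\setminus\{0\}}
 \frac{e^{-|n|^2/4t}}{(4\pi t)^{d/2}}-1\Big)dt .
\]
It is non-zero for every $d\geqslant3$, by Lemma \ref{mad}.

\begin{thm}\label{TA}
Let $\rho=N/V$ lie in a fixed compact set $I\subset(\rho_c,\infty)$, and let
$1\leqslant r\leqslant\ell/2$.

{\rm(i)} There is $C=C(d,\beta,I)$ such that, for every $\Gamma$ and every $F\in\A(B_r)$,
\begin{equation}
 \Big|\E_{\Gamma,N}[F]-\E_\rho[F]-\sigma(\rho-\rho_c)\,\partial_\rho^2\E_\rho[F]\Big|
 \leqslant C\Big((\sigma r^{d-2})^2+(r/\ell)^{d-1}\Big).
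\label{exp}
\end{equation}

{\rm(ii)} If $r\to\infty$, $r/\ell\to0$ and $\sigma r^{d-2}\to0$, then
\[
 \TV(rD)=(1+o(1))\,\frac{\beta\,\Cp(D)}{\sqrt{2\pi e}}\,|\sigma|r^{d-2}
 +O\big((r/\ell)^{d-1}\big).
\]

{\rm(iii)} Along any sequence $(\Gamma,N,r)$ with $\ell\to\infty$,
\[
 \TV(B_r)\to0\quad\mbox{if and only if}\quad r/\ell\to0\ \mbox{ and }\ \sigma r^{d-2}\to0.
\]

{\rm(iv)} Let $\Gamma=L\Z^d$. For large $L$ and all $1\leqslant r\leqslant L/2$,
\[
 c\,(r/L)^{d-2}\leqslant\TV(B_r)\leqslant C\,(r/L)^{d-2}
\]
with $c,C>0$ depending only on $d,\beta,I$. If $r\to\infty$ and $r/L\to0$, then
\[
 \TV(rD)=(1+o(1))\,\frac{|M_d|\,\Cp(D)}{\sqrt{2\pi e}}\Big(\frac rL\Big)^{d-2}.
\]

Parts {\rm(ii)--(iv)} remain true if $\A_0$ is replaced by $\A$ in the definition of $\TV$,
that is, for the trace distance of the reduced density matrices.
\end{thm}

To describe what happens when $\sigma$ does not vanish, let $k_1$ be a shortest non-zero
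vector of $\Gamma^*$ and put
\[
 \tau_\Gamma=\frac1{\beta|k_1|^2V},\qquad
 s_\Gamma=\frac1V\sum_{k\in\Gamma^*\setminus\Z k_1}\kappa(k)-\rho_c .
\]
We shall see that $\liminf s_\Gamma\geqslant0$ as $\ell\to\infty$. So both numbers always
converge in $[0,\infty]$ along a subsequence.

\begin{thm}\label{TB}
Let $\ell\to\infty$ and $N/V\to\rho\geqslant\rho_c$, and put $u=\rho-\rho_c$.

{\rm(i)} Suppose $\tau_\Gamma\to\tau$ and $s_\Gamma\to s$. Define $(y_j)_{j\in\Z}$ as follows.
\begin{itemize}
\item[\rm(a)] If $\tau<\infty$ and $s<u$, take independent exponential variables $y_j$
$(j\ne0)$ with means $\tau/j^2$, put $y_0=u-s-\sum_{j\ne0}y_j$, and condition on $y_0>0$.
\item[\rm(b)] If $\tau=\infty$ or $s\geqslant u$, put $y_j=0$ for all $j$.
\end{itemize}
With independent uniform phases $\theta_j$ and an independent complex Gaussian $\zeta$ of
variance one, let
\[
 Z=\sum_j\sqrt{y_j}\,e^{i\theta_j}+\Big(u-\sum_jy_j\Big)^{1/2}\zeta .
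\]
Then $\E_{\Gamma,N}[F]\to\E\big[\E_{\rho_c+|Z|^2}[F]\big]$ uniformly in $F\in\A(B)$, for
every ball $B$. In particular $\mu_{\Gamma,N}$ converges locally in total variation to the
field with Laplace transform $\E[e^{-c_f|Z|^2}]/\Det[1+K_f]$.

{\rm(ii)} If $\rho=\rho_c$, then $\mu_{\Gamma,N}\to\mu_{\rho_c}$ for every sequence of tori.
If $\rho>\rho_c$, then on any given ball $\mu_{\Gamma,N}$ converges to $\mu_\rho$, weakly or
in total variation, if and only if $\sigma\to0$.
\end{thm}

\noindent{\sl Remark:} Each theorem contains the limit theorem of \cite{TI2}, since
$\sigma=O(L^{2-d})$ for cubes and (\ref{TI}) is continuous in $\rho$. The asymptotic
constant in Theorem \ref{TA}(iv) depends on neither $\beta$ nor $\rho$. For $d=3$ one has
$4\pi M_3\approx-2.837$, so $\TV(B_r)\approx0.687\,r/L$. A box with sides $L^2,L,L$ has
$\tau=1/(4\pi^2\beta)$, so there the limit is not $\mu_\rho$. We do not determine the rate
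at $\rho=\rho_c$, or the limiting value of the distance when $r$ is comparable to $\ell$.
\bigskip

We start with Theorem \ref{TA}(i). The notation $x\lesssim y$, or $x=O(y)$, means
$|x|\leqslant Cy$ with $C$ independent of $\Gamma,N,r,F$. Put $B=B_r$ and
\[
 a=\sqrt{\rho-\rho_c},\quad \lambda=r^{d/2-1},\quad v=\varepsilon^2+\ell^{1-d},\quad
 \Er=\varepsilon^2\lambda^4+(r/\ell)^{d-1}.
\]
Since $d-1\leqslant2d-4$, we have $vr^{d-1}+r^d/V\lesssim\Er$, and $\Er$ is bounded by a
multiple of the right side of (\ref{exp}). The function $m(c)=\E\,\Phi(c+\psi_\infty)$ of
$c\in\C$ is smooth and radial. If $m',m''$ are its derivatives along the real axis, then
\begin{equation}
 \E_\rho[F]=m(a),\qquad
 (\rho-\rho_c)\partial_\rho^2\E_\rho[F]=\tfrac14\big(m''(a)-m'(a)/a\big).
\label{m}
\end{equation}

By Lemma \ref{smooth}, a derivative of $\Phi$ along the constant function costs a factor
$r^{d/2}$. After averaging over the field it costs only $\lambda$, as the next lemma shows.
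For smooth $g$ put $[g]=\lambda\sup_{B_{2r}}(|g|+r|\nabla g|)$, and let
$\psi_t=\sqrt t\,\psi+\sqrt{1-t}\,\psi_\infty$ for $0\leqslant t\leqslant1$.

\begin{lem}\label{cap}
If $t=0$ or $r\leqslant\ell/6$, then
$\;\E\,\Phi^{(j)}(a+\psi_t)[g_1,\dots,g_j]\lesssim\prod_i[g_i]\;$ for $j\leqslant4$.
\end{lem}
\pf Given $g$, multiply it by a cutoff at scale $r$ and subtract a multiple of a bump
supported in $B_{3r}\setminus B_{2r}$. This gives $h\in C_c^\infty(B_{3r})$ with $h=g$ on $B$,
$\int h=0$ and $\|\nabla h\|_2\lesssim[g]$.

If $t\geqslant1/2$, put $X=2t^{-1/2}\Re((1-G)h,\psi)$, computed on $\Lambda$. Since
$\int h=0$, we have $w=\E[X\psi_t]=K_\Gamma(1-G)h=Gh$. From
$0\leqslant1-G\leqslant-\beta\triangle$ we get
\begin{equation}
 \|X\|_2^2=\frac2t\,(h,G(1-G)h)\leqslant4\beta\|\nabla h\|_2^2,\qquad
 \|g-w\|_B^2\leqslant\beta\|\nabla h\|_2^2 .
\label{Xw}
\end{equation}
If $t<1/2$, do the same on $\R^d$ with $\psi_\infty$ and $1-t$. Now apply (\ref{mixed}). \qed

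By (\ref{m}) and this lemma, the left side of (\ref{exp}) is always $O(1+|\sigma|\lambda^2)$.
So (\ref{exp}) is trivial when $\Er$ is bounded below. In the next three lemmas we may
therefore assume that $\ell$ is large and
\begin{equation}
 r\leqslant\ell/12,\qquad\varepsilon\lambda^2\leqslant1 .
\label{stand}
\end{equation}
We write $\Psi(\phi)=\Phi'(\phi)[1]$, so that $|\Psi|+\|\Psi'\|\lesssim r^{d/2}$.

\begin{lem}\label{gauss}
\begin{align*}
 {\rm(i)}\quad&\E\,\Phi(a+\psi)=m(a)+\frac\sigma4\big(m''(a)+m'(a)/a\big)+O(\Er),\\
 {\rm(ii)}\quad&\E\,\Psi(a+\psi)=m'(a)+O(\varepsilon\lambda^3).
\end{align*}
\end{lem}
\pf Multiply $K_\Gamma-K-\sigma$ by a radial cutoff at scale $\ell$, equal to one on
$B_{\ell/4}$ and supported in $B_{\ell/2}$. By Lemma \ref{lat}(ii) the product has the form
$\int\nu_1(p)e_p\,dp$, where $\nu_1$ is real and
\[
 \int\nu_1\,dp=0,\qquad\int|p|^j|\nu_1|\,dp\lesssim\ell^{2-d-j}\quad(j=0,1,2).
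\]
With $\nu=\sigma\delta_0+\nu_1dp$, we thus have
$(K_\Gamma-K)(x-y)=\int e_p(x)\overline{e_p(y)}\,\nu(dp)$ on $B\times B$. For $U$ with
bounded derivatives, Gaussian integration by parts gives
\[
 \frac d{dt}\E\,U(a+\psi_t)=\E\,{\cal L}U(a+\psi_t),\qquad
 {\cal L}U=\frac14\int\big(U''[e_p,e_p]+U''[ie_p,ie_p]\big)\nu(dp).
\]
Since $[e_p]\leqslant\lambda(1+r|p|)$, we have $\int[e_p]^2|\nu|(dp)\lesssim\varepsilon\lambda^2$.
Lemma \ref{cap} then gives $\E\,{\cal L}\Psi(a+\psi_t)\lesssim\varepsilon\lambda^3$, which
proves (ii). It also gives $\E\,{\cal L}^2\Phi(a+\psi_t)\lesssim\varepsilon^2\lambda^4$.
Taylor's formula in $t$ yields
\[
 \E\,\Phi(a+\psi)=m(a)+\int Q(p)\,\nu(dp)+O(\varepsilon^2\lambda^4),
\]
where $Q(p)=\frac14\E(\Phi''[e_p,e_p]+\Phi''[ie_p,ie_p])$, evaluated at $a+\psi_\infty$.
Here $4Q(0)=m''(a)+m'(a)/a$ is the planar Laplacian of $m$. As
$[e_p-1]\leqslant3\lambda r|p|$, Lemma \ref{cap} gives
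$Q(p)-Q(0)\lesssim\lambda^2r|p|(1+r|p|)$. Hence
$\int Q\,d\nu=\sigma Q(0)+O((r/\ell)^{d-1})$. \qed

We next remove the constraint on the particle number. Put $\delta=(\rho_c-T/V)/(2a)$.
We have ${\rm Var}\,T=\sum_{k\ne0}\kappa(k)^2$, and the modes $|k|>1$ contribute $O(V)$ to
this sum. So Lemma \ref{lat}(iii) gives
\begin{equation}
 \E\delta=-\frac\sigma{2a},\qquad\E\delta^2\lesssim v .
\label{delta}
\end{equation}

\begin{lem}\label{lin}
$\E_{\Gamma,N}[F]=\E\,\Phi(a+\delta+\psi)+O(\Er)$.
\end{lem}
\pf By translation invariance, the error in Theorem \ref{rep}(ii) is $|B|/V$. The variable
$z=N/S$ is independent of $\psi$, with mean $1$ and variance $1/(N-1)$, and
\begin{equation}
 \hat\phi=\sqrt{\rho-zT/V}+\sqrt z\,\psi,\qquad
 \rho-zT/V=a^2-(z-1)\rho_c+2az\delta .
\label{phihat}
\end{equation}
For a small constant $c_0$, the event $A=\{|z-1|\leqslant c_0,\ |\delta|\leqslant c_0\}$ is
contained in $\{T<S\}$, and $\P(A^c)\lesssim v$. On $A$ we have, pointwise,
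\[
 \hat\phi=a+\delta+\psi+(z-1)g+O\big(\delta^2+(z-1)^2(1+|\psi|)\big),\qquad
 g=\frac\psi2-\frac{\rho_c}{2a}.
\]
Since $\Phi$ is bounded and Lipschitz,
\[
 \hat\E\,\Phi(\hat\phi)=\E\,\Phi\big(a+\delta+\psi+(z-1)g\big)+O(vr^{d/2}).
\]
Expand in $z-1$. The first order term has mean zero by independence, and the remainder is
$O(\E\|g\|_B^2/N)=O(r^d/V)$. \qed

\begin{lem}\label{shift}
$\displaystyle\E\,\Phi(a+\delta+\psi)=\E\,\Phi(a+\psi)-\frac\sigma{2a}\E\,\Psi(a+\psi)+O(\Er)$.
\end{lem}
\pf Put $\phi_t=a+t\delta+\psi$. By Taylor's formula and (\ref{delta}), it suffices to prove
\begin{equation}
 \E\big[\delta^2\Psi'(\phi_t)[1]\big]\lesssim\Er\quad(0\leqslant t\leqslant1),\qquad
 V^{-1}{\rm Cov}\big(T,\Psi(a+\psi)\big)\lesssim\Er .
\label{two}
\end{equation}
Let $h,X,w$ be those of the proof of Lemma \ref{cap} for $g=1$ and the field $\psi$. Then
$h$ is bounded by a constant, and $\|X\|_2+\|1-w\|_B\lesssim\lambda$ by (\ref{Xw}).

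For the first estimate, put $b=t\,\partial_X\delta=-t\,\Re(w,\psi)/(aV)$. By
Lemma \ref{lat}(ii) and (\ref{stand}),
\[
 \E|(w,\psi)|^2\leqslant(h,K_\Gamma h)\lesssim r^{2d}(r^{2-d}+\varepsilon)\lesssim r^{d+2}.
\]
Hence $\|b\|_2\lesssim r^{d/2+1}/V\lesssim1/\lambda$. The chain rule gives
$\partial_X(\Psi(\phi_t))=(1+b)\Psi'[1]-\Psi'[1-w]$, so that
\[
 \Psi'[1]=(1-b)\big(\partial_X(\Psi(\phi_t))+\Psi'[1-w]\big)+b^2\Psi'[1].
\]
The polynomial $U=\delta^2(1-b)$ has degree at most five and $\|U\|_2\lesssim v$. Integrating
by parts, we obtain
\begin{align*}
 \E\big[\delta^2\Psi'[1]\big]
 &=\E\big[(XU-\partial_XU)\Psi\big]+\E\big[U\Psi'[1-w]\big]+\E\big[\delta^2b^2\Psi'[1]\big]\\
 &\lesssim v\,(\lambda r^{d/2}+\lambda^{-2}r^d)\lesssim vr^{d-1}.
\end{align*}

For the second estimate, write $T=\sum_{k\ne0}|\alpha_k|^2$. One and two integrations by
parts in $\alpha_k$ give, with all derivatives taken at $a+\psi$,
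\begin{equation}
 {\rm Cov}(|\alpha_k|^2,\Psi)=\frac{\kappa(k)}{2\sqrt V}\E\,\Psi'[\alpha_ke_k]
 =\frac{\kappa(k)^2}{4V}\E\big(\Psi''[e_k,e_k]+\Psi''[ie_k,ie_k]\big).
\label{cov}
\end{equation}
For $|k|\leqslant r^{-1/2}$ we use the last expression. By Lemma \ref{cap},
Lemma \ref{lat}(iii) and $|k|^2\kappa(k)\leqslant1/\beta$, these modes contribute to
(\ref{two}) at most a constant times
\begin{align*}
 \frac{\lambda^3}{V^2}\sum_{0<|k|\leqslant r^{-1/2}}\kappa(k)^2(1+r|k|)^2
 &\lesssim\frac{\lambda^3}{V^2}\sum_{0<|k|\leqslant1/r}\kappa(k)^2
  +\frac{\lambda^3r^2}{V^2}\sum_{0<|k|\leqslant r^{-1/2}}\kappa(k)\\
 &\lesssim\varepsilon^2\lambda^3+\frac{\ell r^{d/2}}V
  +\frac{\lambda^3r^2}V\Big(\varepsilon+\frac1\lambda\Big)\lesssim\Er .
\end{align*}
By the first expression in (\ref{cov}), the other modes contribute
$(2V)^{-1}\E\,\Phi''[1,\tilde\psi]$, where
$\tilde\psi=V^{-1/2}\sum_{|k|>r^{-1/2}}\kappa(k)\alpha_ke_k$. For these modes
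$\kappa(k)\leqslant r/\beta$, so $\E\|\tilde\psi\|_B^2\lesssim r^{d+2}$. One more integration
by parts gives
\[
 \E\,\Phi''[1,\tilde\psi]=\E\big[X\Phi'[\tilde\psi]\big]-\E\,\Phi'\big[\E[X\tilde\psi]\big]
 +\E\,\Phi''[1-w,\tilde\psi]\lesssim\lambda r^{d/2+1}=r^d .
\]
As $r^d/V\lesssim\Er$, this proves (\ref{two}). \qed

\noindent({\sl Proof of Theorem \ref{TA}(i)}) Lemmas \ref{gauss}--\ref{shift} give
\[
 \E_{\Gamma,N}[F]=m(a)+\frac\sigma4\Big(m''(a)+\frac{m'(a)}a\Big)-\frac\sigma{2a}m'(a)+O(\Er).
\]
By (\ref{m}) this is (\ref{exp}). \qed

The remaining parts require the size of the correction term. Put
\[
 {\cal N}(B)=\sup_F\big|(\rho-\rho_c)\partial_\rho^2\E_\rho[F]\big|.
\]
In the next lemma $F$ may range over either $\A_0(B)$ or $\A(B)$.

\begin{lem}\label{const}
Uniformly in $\rho\in I$, as $r\to\infty$,
\[
 {\cal N}(rD)=(1+o(1))\,\frac{\beta\,\Cp(D)}{\sqrt{2\pi e}}\,r^{d-2}.
\]
Moreover $cr^{d-2}\leqslant{\cal N}(B_r)\leqslant Cr^{d-2}$ for all $r\geqslant1$.
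\end{lem}
\pf Take a real $\chi\in C_c^\infty(\R^d)$ equal to one on $D$. Put $h=\chi(\cdot/r)$,
$X=2\Re((1-G)h,\psi_\infty)$, $w=Gh$ and $X_0=X/\|X\|_2$. Then
\[
 \|X\|_2^2=(2\beta\|\nabla\chi\|_2^2+o(1))\lambda^2,\qquad
 \|1-w\|_{rD}\leqslant\beta\|\triangle h\|_2=O(\lambda/r).
\]
By (\ref{mixed}), $m'(a)=O(\lambda)$ and
$m''(a)-\E\,\Phi''[w,w]=\E\,\Phi''[1-w,1+w]=O(\lambda^2/r)$. So (\ref{m}) and (\ref{wick})
give, uniformly in $F\in\A(rD)$,
\begin{equation}
 \lambda^{-2}(\rho-\rho_c)\partial_\rho^2\E_\rho[F]
 =\frac\beta2\|\nabla\chi\|_2^2\;\E\big[\Phi_F(a+\psi_\infty)(X_0^2-1)\big]+o(1).
\label{score}
\end{equation}
Since $0\leqslant\Phi_F\leqslant1$, the last expectation has modulus at most
$\E(X_0^2-1)_+=2/\sqrt{2\pi e}$. Optimizing over $\chi$ proves the upper bound.

For the lower bound we estimate $X_0$ from the points. Let $\xi$ be Poisson with intensity
$|a+\psi_\infty|^2$. For real $f\in C_c^\infty(\R^d)$ put $f_r=r^{-d}f(\cdot/r)$ and
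$Y=2\Re(f_r,\psi_\infty)$. Then $\lambda^2\E Y^2\to2\beta^{-1}(f,(-\triangle)^{-1}f)$, and
\begin{equation}
\begin{split}
 \E\Big(\langle f_r,\xi\rangle-\rho\int f-aY\Big)^2
 &=\rho\|f_r\|_2^2+\iint f_r(x)f_r(y)K(x-y)^2dx\,dy\\
 &=o(\lambda^{-2}).
\end{split}
\label{clt}
\end{equation}
(A central limit theorem for $\mu_\rho$ was proved in \cite{TZ1}.) Now let $f$ be a
probability density supported in $D$. Then $\E[XY]=2(f_r,w)\to2$, so the correlation of $X$
and $Y$ tends to
\[
 \big(\|\nabla\chi\|_2^2\,(f,(-\triangle)^{-1}f)\big)^{-1/2}.
\]
The minimal Newtonian energy of a probability measure on $\overline D$ is $1/\Cp(D)$
\cite{La}. By shrinking and mollifying the minimizer, we can choose $\chi$ and $f$ so that
this correlation is arbitrarily close to one. By (\ref{clt}), the statistic
$\hat X=(\langle f_r,\xi\rangle-\rho)/(a\|Y\|_2)$ is then arbitrarily close to $X_0$ in $L^2$
for large $r$. Let $F\in\A_0(rD)$ be the indicator of $\{|\hat X|>1\}$. The expectation in
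(\ref{score}) equals $\E[F(\xi)(X_0^2-1)]$, which is arbitrarily close to $\E(X_0^2-1)_+$.
This proves the asymptotic formula.

Finally ${\cal N}(B_r)$ increases with $r$. It is $O(r^{d-2})$ by Lemma \ref{cap}, and
${\cal N}(B_1)\geqslant c$ by (\ref{TI}) with any $f\ne0$ supported in $B_1$. Together with
the asymptotic formula, this gives the last assertion. \qed

\noindent({\sl Proof of Theorem \ref{TA}(ii), (iv)}) Part (ii) follows from (\ref{exp}) and
Lemma \ref{const}. They also give, for $1\leqslant r'\leqslant r$,
\begin{equation}
 \TV(B_r)\geqslant\TV(B_{r'})\geqslant
 c|\sigma|r'^{\,d-2}-C(\sigma r'^{\,d-2})^2-C(r'/\ell)^{d-1}.
\label{low}
\end{equation}
For cubes, $\beta L^{d-2}\sigma\to M_d\ne0$ by Lemma \ref{mad}. The upper bound and the
asymptotic formula in (iv) follow from (i), (ii) and Lemma \ref{const}. For the lower bound,
use (\ref{low}) with $r'=\min(r,c_1L)$ and a small constant $c_1$. \qed

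The necessity in Theorem \ref{TA}(iii) relies on Theorem \ref{TB}, which we prove first.
Until the end of that proof, $\rho$ denotes the limit of $N/V$.

By Poisson summation, the Fourier transform of $V^{-1}\sum_ke^{-t|k|^2}\delta_k$ converges
pointwise to the heat kernel of $\R^d$ as $\ell\to\infty$. Hence
\begin{equation}
 \frac1V\sum_{k\in\Gamma^*}g(k)\to\int\frac{dp}{(2\pi)^d}\,g(p)
\label{riem}
\end{equation}
for continuous $g$ with Gaussian decay. In particular $k_1\to0$. By Lemma \ref{lat}(iv), the
multiples of $k_1$ may be omitted from (\ref{riem}), so $\liminf s_\Gamma\geqslant0$. In the
setting of Theorem \ref{TB}(i) we have
\begin{equation}
 \kappa(jk_1)/V\leqslant\tau_\Gamma/j^2,\qquad\kappa(jk_1)/V\to\tau/j^2,\qquad
 \sigma\to s+\pi^2\tau/3 .
\label{line}
\end{equation}
Put $x_k=|\alpha_k|^2/V$ for $k\ne0$ and $x_0=(S-T)/V$, so that $\sum_kx_k=S/V$.

\begin{lem}\label{spec}
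In $\hat\P$-probability, $S/N\to1$, and $\sum_kx_k\delta_k$ converges weakly to the measure
$(2\pi)^{-d}\kappa(p)dp+u\delta_0$.
\end{lem}
\pf We first show that $\P(T<S)\geqslant e^{-o(V)}$. Fix $M>0$ and put $\kappa'=\min(\kappa,M)$.
Let $T'$ be a sum of independent exponential variables with means $\kappa'(k)$, $k\ne0$,
independent of $S$. The exponential density with mean $\kappa$ is at least $\kappa'/\kappa$
times the one with mean $\kappa'$. Also $\log(\kappa/\kappa')\leqslant4(\kappa/M)^{1/4}$, and
$\sum_{k\ne0}\kappa(k)^{1/4}\lesssim V$ by Lemma \ref{lat}(i). Therefore
\[
 \P(T<S)\geqslant e^{-CM^{-1/4}V}\,\P(T'<S).
\]
By (\ref{riem}), $T'/V$ tends in probability to a number smaller than $\rho_c$. So
$\P(T'<S)\to1$, and the claim follows because $M$ is arbitrary.

Let $g$ be bounded, continuous and zero near the origin. By Bernstein's inequality, a fixed
deviation of $S/V$ or of $\sum g(k)x_k$ from its mean has $\P$-probability $O(e^{-cV})$. So
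under $\hat\P$ these variables still tend to $\rho$ and $(2\pi)^{-d}\int g\kappa$. The remaining
mass $\rho-\rho_c$ must concentrate at the origin. \qed

\begin{lem}\label{atoms}
In the setting of Theorem \ref{TB}{\rm(i)}, the finite dimensional laws of $(x_{jk_1})_{j\in\Z}$
under $\hat\P$ converge to those of $(y_j)_{j\in\Z}$. For every $\eta>0$,
\[
 \lim_{J\to\infty}\limsup_{\ell\to\infty}
 \hat\P\big(x_k>\eta\mbox{ for some }k\notin\{jk_1:|j|\leqslant J\}\big)=0 .
\]
\end{lem}
\pf (a) By Lemma \ref{lat}(iv), $\sum_{k\notin\Z k_1}\E x_k^2\lesssim\ell^{2-d}$. So under $\P$
these $x_k$ have maximum tending to zero and sum tending to $\rho_c+s$. By (\ref{line}),
$(x_{jk_1})_{j\in\Z}$ then converges in law, as a summable sequence, to the unconditioned
$(y_j)$. For the latter, $\P(y_0>0)>0$ and $\P(y_0=0)=0$. Hence the conclusions survive
conditioning on $\{T<S\}=\{x_0>0\}$.

(b) We have to show that $\max_kx_k\to0$. Choose numbers $0\leqslant\kappa'_k\leqslant\kappa(k)$ with
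\[
 \max_k\kappa_k'/V\to0,\qquad\sum_{k\ne0}\kappa'_k/V\to\rho .
\]
If $s\geqslant u$, take $\kappa'_k=\min\{1,\rho/(\rho_c+s_\Gamma)\}\kappa(k)$ for $k\notin\Z k_1$.
If $\tau=\infty$, take $\kappa'_{jk_1}=\rho V/J$ for $1\leqslant j\leqslant J$, with $J\to\infty$
slowly. All other $\kappa_k'$ are zero.

An exponential variable with mean $\kappa$ is, in law, the sum of one with mean $\kappa'$ and
an independent non-negative variable. This follows from the identity of Laplace transforms
\[
 \frac{1+t\kappa'}{1+t\kappa}=\frac{\kappa'}\kappa+\Big(1-\frac{\kappa'}\kappa\Big)\frac1{1+t\kappa}.
\]
So $T=T'+T''$ in law, where $S,T',T''$ are independent, $T''\geqslant0$, and $(S-T')/V\to0$ in
probability. Marginals of log-concave functions are log-concave \cite{P}. Hence so is
$q(y)=\P(S-T'>yV)$, first for finitely many summands of $T'$ and then in the limit. Thus
$q(y+2\eta)/q(y)$ is non-increasing in $y$, and for every $\eta>0$
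\[
 \hat\P(x_0>2\eta)=\frac{\E\,q(T''/V+2\eta)}{\E\,q(T''/V)}\leqslant\frac{q(\eta)}{q(-\eta)}\to0 .
\]

For $k\ne0$, decreasing $x_k$ by $\eta$ at fixed $S$ increases its density under $\P$ and adds
$\eta$ to $x_0$. Therefore
\[
 \hat\P(x_k>2\eta,\ S\leqslant2N)\leqslant\hat\P(x_k>\eta,\ x_0>\eta,\ S\leqslant2N).
\]
On $\{T<S\leqslant2N\}$, at most $2N/(\eta V)$ of the $x_k$ exceed $\eta$. So the sum of the right
sides over $k$ is at most $2N(\eta V)^{-1}\hat\P(x_0>\eta)$, which tends to zero. Finally
$\hat\P(S>2N)\to0$ by Lemma \ref{spec}. \qed

\noindent({\sl Proof of Theorem \ref{TB}})

(i) The conditioning involves only the moduli of the $\alpha_k$. After multiplication by an
independent uniform phase, which does not change $\Phi$, the field $\sqrt{S/N}\,\hat\phi$ becomes
\[
 \phi=\sum_{k\in\Gamma^*}\sqrt{x_k}\,e^{i\theta_k}e_k ,
\]
with independent uniform $\theta_k$, independent of $x=(x_k)$. Given $x$, the part
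$|k|\leqslant p$ has mean square $H^1(B)$ norm at most $|B|(1+p^2)S/V$. The rest has mean square
$L^2(B)$ norm $|B|\sum_{|k|>p}x_k$. By Lemma \ref{spec} and Rellich's theorem, the laws of $\phi$
in $L^2(B)$ are tight.

For $g\in L^2(B)$ put $\hat g(p)=(g,e_p)$, a bounded continuous function. Then
\[
 \hat\E\,e^{i\Re(g,\phi)}=\hat\E\prod_kJ_0\big(\sqrt{x_k}\,|\hat g(k)|\big),
\]
where the Bessel function satisfies $J_0(t)=\exp(-t^2/4+O(t^4))$ near zero. Use this expansion
for $k\notin\{jk_1:|j|\leqslant J\}$, and let first $\ell$ and then $J$ tend to infinity. By
Lemmas \ref{spec} and \ref{atoms} and $k_1\to0$, the limit is
\[
 e^{-(g,Kg)/4}\;\E\Big[e^{-(u-\sum_jy_j)|\hat g(0)|^2/4}\prod_jJ_0\big(\sqrt{y_j}\,|\hat g(0)|\big)\Big].
\]
So $\phi$ converges in law in $L^2(B)$ to $Z+\psi_\infty$, with $Z$ independent of $\psi_\infty$.
Since $S/N\to1$, so does $\sqrt{N/S}\,\phi$. The functions $\Phi_F$ are uniformly bounded and
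uniformly Lipschitz, so their means converge uniformly in $F$. Theorem \ref{rep}(ii) and phase
invariance now give (i).

(ii) We argue along subsequences as in (i). If $u=0$ then $Z=0$. Let $u>0$. Averaging over the
phases and $\zeta$ gives
\[
 \E|Z|^2=u,\qquad{\rm Var}\,|Z|^2=u^2-\E\sum_jy_j^2 .
\]
The variance vanishes exactly when almost surely some $y_j$ equals $u$, that is, when
$s=\tau=0$. By (\ref{line}) this means $\sigma\to0$, and the limit is then $\mu_\rho$. Otherwise
Jensen's inequality gives $\E e^{-c_f|Z|^2}>e^{-c_fu}$ for every $f\ne0$, so the limit differs
from $\mu_\rho$ on every ball. \qed

\noindent({\sl Proof of Theorem \ref{TA}(iii)}) Sufficiency follows from (\ref{exp}) and
Lemma \ref{const}. Conversely, let $\TV(B_r)\to0$, where again $\rho=N/V$. We may pass to
subsequences freely. Theorem \ref{TB}(ii) gives $\sigma\to0$.

Suppose that $|\sigma|r^{d-2}$ is bounded below and $|\sigma|\ell^{d-2}\to\infty$. Choose
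$r'\in[1,r]$ such that $|\sigma|r'^{\,d-2}$ is a small positive constant. Then $r'/\ell\to0$, and
(\ref{low}) gives a contradiction. This proves $\sigma r^{d-2}\to0$ when $r/\ell\to0$.

It remains to exclude $r\geqslant c_1\ell$. By the preceding paragraph we may assume
$\varepsilon\lesssim\ell^{2-d}$. By monotonicity we may assume $r=c_1\ell$ with $c_1$ so small that
(\ref{stand}) holds. Take a real $f\in C_c^\infty(B_1)$. By Theorem \ref{rep}(i), under
$\mu_{\Gamma,N}$ the variable $\langle f_r,\xi\rangle-\int f_r|\hat\phi|^2$ has second moment at
most $\rho\|f_r\|_2^2=o(\lambda^{-2})$. By (\ref{phihat}),
\[
 \int f_r|\hat\phi|^2=\rho\int f+2\sqrt{z(\rho-zT/V)}\;\Re(f_r,\psi)
 +z\Big(\int f_r|\psi|^2-\frac TV\int f\Big).
\]
Under $\P$ the last bracket is centered. Its variance is $o(\lambda^{-2})$, by (\ref{delta}) and the
bound $K_\Gamma^2\lesssim K^2+\varepsilon^2$ on $B_{2r}$. Also $\P(T<S)\to1$, $z\to1$ and
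$T/V\to\rho_c$. Hence $\lambda(\langle f_r,\xi\rangle-\rho\int f)$ is asymptotically normal, with the
bounded variance $2a^2\lambda^2(f_r,K_\Gamma f_r)$. By (\ref{clt}) the same holds under $\mu_\rho$
with $K$ in place of $K_\Gamma$. So $\TV(B_r)\to0$ forces
\[
 \iint f(x)f(y)\,r^{d-2}H(r(x-y))\,dx\,dy\to0,\qquad H=K_\Gamma-K .
\]
By Lemma \ref{lat}(ii), the even functions $r^{d-2}H(r\,\cdot)$ converge in $C^2(B_2)$ along a
subsequence. By polarization the limit is zero. Thus $\sigma=o(\ell^{2-d})$ and
$\triangle H(0)=o(\ell^{-d})$. The first relation in (\ref{HH}) now gives $1/V=o(\ell^{-d})$, and the
second gives $\sigma\geqslant(c-o(1))\ell^{2-d}$. This is a contradiction. \qed

\appendix
\section{Lattice sums}

Here $k$ runs over $\Gamma^*$, and the constants do not depend on $\Gamma$.

\begin{lem}\label{lat}
{\rm(i)} $\#\{|k|\leqslant p\}\lesssim Vp^d$ for $p\geqslant1/\ell$, and
$\#\{0<|k|\leqslant p\}\lesssim Vp$ for $p\leqslant1$.

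{\rm(ii)} The function $H=K_\Gamma-K$ satisfies
$|\partial^\alpha(H-\sigma)|\leqslant C_\alpha\ell^{2-d-|\alpha|}$ on $B_{\ell/2}$ for every
multi-index $\alpha$. Moreover
\begin{equation}
 \beta\triangle H(0)=\frac1V+O\big((1+|\sigma|)\ell^{-d-2}\big),\qquad
 \sigma\geqslant c\ell^{2-d}-\frac{C\ell^2}V .
\label{HH}
\end{equation}

{\rm(iii)} For $1/\ell\leqslant p\leqslant1$,
\[
 \frac1V\sum_{0<|k|\leqslant p}\kappa(k)\lesssim\varepsilon+p^{d-2},\qquad
 \frac1{V^2}\sum_{0<|k|\leqslant p}\kappa(k)^2\lesssim\varepsilon^2+\frac{\ell p^{d-3}}V .
\]

{\rm(iv)} $1/(V|k_1|)\lesssim\ell^{1-d}$, and $\kappa(k)/V\lesssim\ell^{2-d}$ for $k\notin\Z k_1$.
\end{lem}
\pf Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. By packing, $\Gamma$ has at most $(1+2y/\ell)^d$ points
of length at most $y$. Poisson summation therefore gives
\begin{equation}
 \frac1V\sum_ke^{-t|k|^2}=\sum_{\gamma\in\Gamma}G_t(\gamma)\lesssim t^{-d/2}
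 \qquad\mbox{for }t\leqslant(1+\beta)\ell^2 .
\label{heat}
\end{equation}

(i) The first bound is (\ref{heat}) with $t=p^{-2}$. For the second, suppose there is a $k$ with
$0<|k|\leqslant p$. Some multiple $k'$ of it has length in $(2p,3p]$. The closed balls of radius $p$
around $jk'$, $0\leqslant j\leqslant1/p$, are disjoint, contain equally many points of $\Gamma^*$, and
lie in the ball of radius $4$. Now apply the first bound.

(ii) We have
\begin{equation}
 H(x)=\sum_{n\geqslant1}\Big(\sum_{\gamma\ne0}G_{\beta n}(x+\gamma)-\frac1V\Big).
\label{Hs}
\end{equation}
Let $|\alpha|\geqslant2$, $|x|\leqslant\ell/2$ and $n_0=\lceil\ell^2\rceil$. Since
$\partial^\alpha G_t(y)\lesssim|y|^{-d-|\alpha|}$ uniformly in $t$, each term with $n\leqslant n_0$ has
derivative $O(\ell^{-d-|\alpha|})$. The terms with $n>n_0$ add up to
\[
 \frac1V\sum_{k\ne0}\kappa(k)e^{-\beta n_0|k|^2}e_k(x)
 -\int\frac{dp}{(2\pi)^d}\,\kappa(p)e^{-\beta n_0|p|^2}e_p(x).
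\]
Its derivative is $O(\ell^{2-d-|\alpha|})$, by $\kappa(p)\leqslant1/(\beta|p|^2)$ and (\ref{heat}). The
cases $|\alpha|\leqslant1$ follow by integration, because $H$ is even and $H(0)=\sigma$.

Next, $H-G_\beta*H=\sum_{\gamma\ne0}G_\beta(\cdot+\gamma)-1/V$. Evaluate this at the origin. Expand $H$
with a fourth order remainder on $B_{\ell/2}$, and use $|H|\leqslant2\rho_c+|\sigma|$ outside. This gives
the first relation in (\ref{HH}).

For the second, take $\gamma_1\in\Gamma$ of length $\ell$. Since $\sum_\gamma G_t(\gamma)\geqslant1/V$,
(\ref{Hs}) gives for $A\geqslant2$
\begin{align*}
 \sigma&\geqslant\sum_{n\leqslant A\ell^2}\Big(G_{\beta n}(\gamma_1)-\frac1V\Big)
        -\sum_{n>A\ell^2}G_{\beta n}(0)\\
 &\geqslant(c-CA^{1-d/2})\ell^{2-d}-A\ell^2/V .
\end{align*}
It remains to fix $A$ large.

(iii) Let $\chi$ be the uniform probability density on $B_{1/(4p)}$. Then
$|(\chi,e_k)|\geqslant\cos\frac14$ for $|k|\leqslant p$. So the first sum is at most a constant times
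$(\chi,K_\Gamma\chi)=(\chi,K\chi)+(\chi,H\chi)\lesssim p^{d-2}+\varepsilon$.

In the second sum, the modes $|k|\leqslant1/\ell$ contribute $O(\varepsilon^2)$ by the first bound. A shell
$q<|k|\leqslant\min(2q,p)$ contributes $O(V^{-1}q^{-2}(\varepsilon+q^{d-2}))$. Summing over
$q=2^j/\ell\leqslant p$ gives $O((\varepsilon\ell^2+\ell p^{d-3})/V)$, and $\ell^2/V\lesssim\varepsilon$.

(iv) The points $jk_1$ with $0\leqslant j\leqslant1/(\ell|k_1|)$ have length at most $1/\ell$. If
$k\notin\Z k_1$, then $k$ and $k_1$ are linearly independent, and the points $jk_1+j'k$ with
$0\leqslant j,j'\leqslant1/(\ell|k|)$ have length at most $2/\ell$. By (i), both $(\ell|k_1|)^{-1}$ and
$(\ell|k|)^{-2}$ are $O(V\ell^{-d})$. \qed

\begin{lem}\label{mad}
For $\Gamma=L\Z^d$ we have $\beta L^{d-2}\sigma\to M_d$ as $L\to\infty$. Moreover $M_d<0$ for
$3\leqslant d\leqslant10$, and $M_d>0$ for $d\geqslant11$.
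\end{lem}
\pf By (\ref{Hs}), $\beta L^{d-2}\sigma$ is a Riemann sum of mesh $\beta/L^2$ for the integral defining
$M_d$. The integrand is continuous, bounded, and $O(t^{-d/2})$ at infinity, so the sum converges.

Put $\Theta(y)=\sum_{n\in\Z}e^{-\pi yn^2}$. Substitute $y=4\pi t$, and use
$\Theta(1/y)=\sqrt y\,\Theta(y)$ on $(0,1)$. We get
\[
 4\pi M_d=A_d-\frac d{d-2},\qquad A_d=\int_1^\infty(\Theta(y)^d-1)(1+y^{d/2-2})\,dy .
\]
So $M_d$ increases strictly with $d$, and it suffices to treat $d=10$ and $d=11$. The elementary
integrals $i_n=\int_1^\infty e^{-n\pi y}(1+y^3)dy$ satisfy
\[
 0.0516<i_1<0.0517,\qquad0.00078<i_2<0.00079 .
\]
With $q=e^{-\pi y}$, the ratio $(\Theta^{10}-1-20q)/q^2$ is a power series in $q$ with non-negative
coefficients. For $y\geqslant1$ it is below $230$, because $\Theta(1)<1.0865$ and $e^{-\pi}>0.0432$. Also
$\Theta^{11}\geqslant1+22q+220q^2$. Hence
\[
 A_{10}<20i_1+230i_2<1.22<\tfrac{10}8,\qquad A_{11}>22i_1+220i_2>1.30>\tfrac{11}9 .
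\]
This proves the lemma. \qed

\end{document}
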